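\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\IC}{\operatorname{IndCoh}}
\newcommand{\QC}{\operatorname{QCoh}}
\newcommand{\coh}{\operatorname{Coh}}
\newcommand{\sh}{\operatorname{Sh}}
\newcommand{\ush}{\operatorname{\mu Sh}}
\newcommand{\ssupp}{\operatorname{SS}}
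\newcommand{\rhom}{\operatorname{RHom}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\interior}{\operatorname{int}}

\begin{document}

\title[A short proof of the CCC for toric fibrations]{A Short Proof of the Coherent-Constructible Correspondence for Toric Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Suh identified the ind-coherent sheaves on a stacky principal toric fibration with the global sections of a twisted Kashiwara--Schapira stack. We give a short proof of their theorem, allowing singular, non-simplicial and non-complete fans and a singular base. No case of the coherent-constructible correspondence is assumed, so the argument also reproves Kuwagaki's theorem. The functor is defined globally by singular chains, and we need neither a gluing theorem along the fan nor a resolution of singularities.
\end{abstract}

\maketitle
\tableofcontents

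\section{Introduction}

\subsection{The coherent-constructible correspondence}
Homological mirror symmetry compares coherent sheaves on a variety with a Fukaya category of its mirror. For a toric variety, the Fukaya category has a model made of sheaves on a real torus, and the comparison is called the coherent-constructible correspondence (CCC). It was proposed by Bondal \cite{Bon} and developed by Fang--Liu--Treumann--Zaslow \cite{FLTZ} and Treumann \cite{Tre}.

A stacky fan $(\hat\Sigma,\beta)$ determines a toric stack $X_{\hat\Sigma,\beta}$, a real torus $M_T=M_\R/M$, and a conic Lagrangian $\Lambda\subset T^*M_T$. The general form of the correspondence is due to Kuwagaki.

\begin{theorem}[\cite{Kuw}]\label{thm:kuw}
There is an equivalence $\IC(X_{\hat\Sigma,\beta})\simeq\sh_\Lambda(M_T)$.
\end{theorem}

\subsection{The relative case}
A tuple $\Ec$ of line bundles on a scheme $Y$ twists $X_{\hat\Sigma,\beta}\times Y$ into a fibration $\Xc_{\hat\Sigma,\beta,\Ec}\to Y$. It also defines a local system of categories $\Phi(\Ec)$ on $M_T$ with stalk $\IC(Y)$. Extending work of Harder--Katzarkov \cite{HK} on $\mathbb{P}^1$-bundles, Hu and Suh proved the following \cite[Theorem 1.2]{HS}.

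\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
There is an equivalence
\[
\IC(\Xc_{\hat\Sigma,\beta,\Ec})\simeq\Gamma\bigl(\Lambda,\ush_\Lambda\otimes_k\Phi(\Ec)\bigr).
\]
\end{theorem}

We prove this from general facts about sheaves and ind-coherent sheaves, which are listed in Section \ref{sec:notation}. Theorem \ref{thm:kuw} is not used; it is recovered by taking $Y$ to be a point.

\subsection{Earlier proofs}
The proof in \cite{HS} treats in turn smooth affine, stacky affine, smooth, singular affine and general fibers. It uses Theorem \ref{thm:kuw}, together with its compatibility with open charts and with refinement of fans. Kuwagaki's proof rests on toric resolution of singularities and on a gluing theorem for the categories $\sh_\Lambda$, proved with Tamarkin's projectors.

The other proofs that we know assume smoothness. This is the case for the proofs of Theorem \ref{thm:kuw} by Vaintrob \cite{Vai}, Zhou \cite{Zho} and Shende \cite{She}. The last of these is brief, but it invokes the invariance of sheaf categories under Weinstein deformations. Closest to the present paper is the work of Bai--Hu \cite[\S6.3]{BH}. For smooth projective fans and quasi-coherent sheaves, they obtain the relative statement from the torus-equivariant one by base change.

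\subsection{On the method}
We also reduce to the equivariant statement. This step is formal, and its idea is taken from \cite{Vai,She,BH}. Our contribution is a direct proof of the equivariant statement for all fans.

Let $\Xf$ be the quotient of the toric stack by its torus, and let $V=M_\R$. To an open set $U\subset V$ we attach the complex on $\Xf$ whose weight $m$ part on the chart of a cone $\sigma$ is the complex of singular chains
\[
C_*\bigl(U\cap(m-\interior\sigma^\vee);k\bigr).
\]
This defines a functor $J\colon\sh(V)\to\IC(\Xf)$. Its right adjoint $K$ takes the standard injective sheaves to constant sheaves on closed cones, and one computation with two cones shows that $K$ is fully faithful. To find the image of $K$, we use Mayer--Vietoris sequences to replace polytopes by unbounded polyhedra, each of which concerns at most one cone of the fan. The constant sheaf on such a polyhedron differs from an object in the image of $K$ by a complex that has no maps to sheaves microsupported on the skeleton. Smoothness and completeness play no role.

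Several ingredients have precedents. The functor $J$ is a variant of Treumann's candidate inverse \cite[\S3]{Tre}, lifted to ind-coherent sheaves. That stalks should be corepresented by rank one sheaves goes back to \cite{Bon} and is central to \cite{Zho}. The computation with two cones is a version of the one in \cite[\S3]{FLTZ}. The description of equivariant sheaves by weights and of their injectives is classical \cite{Per}, \cite[Chapter 11]{MS}. The cone topology and the propagation lemma are due to Kashiwara--Schapira \cite[\S3.5, Proposition 5.2.1]{KS}. We include a proof of the latter because our complexes are unbounded.

\subsection{Outline of the paper}
Section \ref{sec:notation} collects the background, and Section \ref{sec:fibrations} states the theorem and its equivariant form. Sections \ref{sec:ff} and \ref{sec:es} prove the equivariant form. Section \ref{sec:descent} deduces the main theorem.

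\section{Notations and generalities}\label{sec:notation}

\subsection{Categories}
The ground field $k$ is algebraically closed of characteristic $0$. Schemes and stacks are of finite type over $k$, as in the theory of ind-coherent sheaves used in \cite{HS}, and stacks have affine stabilizers. Limits and tensor products of categories are formed among presentable stable $k$-linear $\infty$-categories and continuous (colimit-preserving) functors. A compactly generated category is dualizable, so tensoring with it preserves limits. We write $\Cc^M$ for the homotopy invariants of a group $M$ acting on $\Cc$. Gradings of complexes are cohomological.

We use the following facts about a stack $\Bc$; see \cite{Gai} and \cite[\S\S3--4]{DG}.
\begin{itemize}
\item[(C1)] The category $\IC(\Bc)$ is compactly generated by $\coh(\Bc)$. The external product $\IC(\Bc)\otimes_k\IC(\Bc')\to\IC(\Bc\times\Bc')$ is an equivalence.
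\item[(C2)] The t-structure on $\IC(\Bc)$ is compatible with filtered colimits. The functor $\Psi\colon\IC(\Bc)\to\QC(\Bc)$ is continuous, t-exact and $\QC(\Bc)$-linear, and it is an equivalence on bounded below objects. If $\Bc$ has affine diagonal, these objects form the bounded below derived category of quasi-coherent sheaves.
\item[(C3)] For a smooth schematic morphism $p$, the pullback $p^*$ on $\IC$ is compatible with $\Psi$. It has a continuous right adjoint $p_*$, which commutes with smooth base change and satisfies $p_*p^*E\simeq p_*\Oc\otimes E$.
\end{itemize}
By (C1), an object that lies in $\IC(\Bc)^{\geq p}$ for every $p$ is zero.

\subsection{Sheaves and microsupport}
Let $V$ be a finite-dimensional real vector space, and let $\sh(V)$ be the unbounded derived $\infty$-category of sheaves of $k$-vector spaces on $V$. We write $F(U)$ for derived sections. For $Z$ locally closed, $k_Z$ is the constant sheaf on $Z$ extended by zero.

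The microsupport $\ssupp(F)\subset T^*V$ is the closure of the set of $(x,df_x)$ with $f$ of class $C^1$, $f(x)=0$ and $(R\Gamma_{\{f\geq0\}}F)_x\neq0$. For a closed conic set $\Lambda$, the objects with $\ssupp(F)\subset\Lambda$ form the subcategory $\sh_\Lambda(V)$. We use the following facts.
\begin{itemize}
\item[(S1)] Evaluation on the sheaves $k_U$ identifies continuous $k$-linear functors $\sh(V)\to\Cc$ with $\Cc$-valued cosheaves, naturally in $V$ and $\Cc$. A covariant functor on open sets is a cosheaf if it takes $\emptyset$ to $0$, Mayer--Vietoris squares to pushouts, and directed unions to colimits.
\item[(S2)] The subcategory $\sh_\Lambda(V)$ is closed under limits and colimits; see \cite[Exercise V.7]{KS} and \cite[\S3]{GV}.
\item[(S3)] For a closed convex polyhedron $A$, the set $\ssupp(k_A)$ consists of the $(x,\eta)$ with $x\in A$ and $\eta\geq0$ on $A-x$ \cite[Proposition 5.3.1]{KS}.
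\item[(S4)] (Non-characteristic deformation; \cite[Proposition 2.7.2]{KS}, and \cite[\S2]{RS} for unbounded $F$.) Let $(U_t)_{t\in\R}$ be open sets with $U_t=\bigcup_{s<t}U_s$ and with every $\overline{U_t\setminus U_s}$ compact. Suppose that $(R\Gamma_{V\setminus U_t}F)_x=0$ whenever $s\leq t$ and $x\in\bigcap_{s'>s}\overline{U_{s'}\setminus U_s}$. Then $F(\bigcup_sU_s)\to F(U_t)$ is an isomorphism for all $t$.
\end{itemize}

Let $\gamma\subset V$ be a closed convex cone. An open set $\Omega$ is \emph{$\gamma$-open} if $\Omega+\gamma=\Omega$. These sets form a topology $V_\gamma$ on $V$, and we write $\phi\colon V\to V_\gamma$ for the identity map. The sets $B+\gamma$, with $B$ an open ball about $x$, form a neighborhood basis of $x$ in $V_\gamma$.

\begin{lemma}\label{lem:devissage}
Let $H$ be a sheaf of $k$-vector spaces on a topological space, with zero stalks outside a subset $D$. Then $H$ is a filtered union of finite iterated extensions of sheaves $k_{U\setminus U'}$, where $U'\subset U$ are open and $U\setminus U'\subset D$.
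\end{lemma}

\begin{proof}
The sheaf $H$ is the union of its subsheaves generated by finitely many local sections. Each of these is a finite iterated extension of quotients of sheaves $k_U$. Since $k$ is a field, every subsheaf of $k_U$ is some $k_{U'}$. Finally, a subquotient of $H$ has zero stalks outside $D$.
\end{proof}

We will apply this to the cohomology sheaves of a bounded below complex, which is the colimit of its bounded truncations.

\section{Principal toric fibrations}\label{sec:fibrations}

We recall the setting of \cite[\S3]{HS}.

\subsection{Stacky fans and their fibrations}
Let $\beta\colon L\to N$ be a map of lattices with finite cokernel, and let $\hat\Sigma$ be a finite fan of rational strictly convex cones in $L_\R$. As in \cite{Kuw,HS}, we assume that the cones $\sigma=\beta_\R(\hat\sigma)$ form a fan $\Sigma$ and that $\hat\sigma\mapsto\sigma$ is an isomorphism of posets. The poset determines the dimensions of the cones, so $\beta_\R$ is injective on the span of each $\hat\sigma$.

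Put $M=N^\vee\subset L^\vee$, $V=M_\R$, $n=\dim V$ and $M_T=V/M$. The separation lemma \cite[Lemma 1.2.13]{CLS} gives, for $\sigma,\tau\in\Sigma$, a vector $v\in V$ with
\begin{equation}\label{eq:sep}
v\geq0\text{ on }\sigma,\qquad v\leq0\text{ on }\tau,\qquad\sigma\cap v^\perp=\sigma\cap\tau.
\end{equation}

Let $X_{\hat\Sigma}$ be the toric variety of $\hat\Sigma$, with torus $T_L=\spec k[L^\vee]$, and put $G_\beta=\spec k[L^\vee/M]\subset T_L$. Let $\Ec\colon L^\vee\to\operatorname{Pic}(Y)$ be a homomorphism. We choose line bundles representing its values on a basis. Their tensor powers give line bundles $\Ec(a)$ with associative and commutative isomorphisms $\Ec(a)\otimes\Ec(b)\simeq\Ec(a+b)$.

\begin{definition}
Let $X_{\hat\Sigma,\Ec}$ be glued from the schemes $\spec_Y\bigoplus_{a\in\hat\sigma^\vee\cap L^\vee}\Ec(a)$, and let $G_\beta$ act on the summand $\Ec(a)$ with weight $a$. The \emph{stacky principal toric fibration} is $\Xc_{\hat\Sigma,\beta,\Ec}=[X_{\hat\Sigma,\Ec}/G_\beta]$.
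\end{definition}

\subsection{The skeleton and the coefficient system}
Put
\begin{gather*}
M_\sigma=\{x\in V:\langle x,\beta(l)\rangle\in\Z\text{ for all }l\in\hat\sigma\cap L\},\\
\tL=\bigcup_{\sigma\in\Sigma}M_\sigma\times(-\sigma)\subset V\times N_\R=T^*V.
\end{gather*}
Each $M_\sigma$ is a closed subgroup containing $M+\sigma^\perp$, and $M_\tau\subset M_\sigma$ when $\sigma\subset\tau$. The FLTZ skeleton is $\Lambda=\tL/M\subset T^*M_T$.

Let $\ush_\Lambda$ be the Kashiwara--Schapira stack of unbounded complexes, denoted $\ush^\diamond_\Lambda$ in \cite{HS}. We use only the standard fact that its direct image on $M_T$ is the sheaf of categories $U\mapsto\sh_\Lambda(U)$.

\begin{definition}
Let $m\in M$ act on $\IC(Y)$ by $-\otimes\Ec(-m)$. The \emph{coefficient system} $\Phi(\Ec)$ is the local system on $M_T$ descended, by means of this action, from the constant system on $V$ with stalk $\IC(Y)$.
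\end{definition}

Thus a sheaf with coefficients in $\Phi(\Ec)$ lifts to a sheaf $F$ on $V$ with $F_{x+m}\simeq F_x\otimes\Ec(-m)$. This is the sign convention of \cite[\S4.3]{HS}.

\subsection{Main theorem}
\begin{theorem}\label{thm:main}
For all $(\hat\Sigma,\beta)$, $Y$ and $\Ec$ as above, the $k$-linear stable $\infty$-categories $\IC(\Xc_{\hat\Sigma,\beta,\Ec})$ and $\Gamma(\Lambda,\ush_\Lambda\otimes_k\Phi(\Ec))$ are equivalent.
\end{theorem}

Put $\Xf=[X_{\hat\Sigma}/T_L]$. For $m\in M$, let $\Oc(m)$ be the structure sheaf of $\Xf$ with its generator placed in weight $m$. The main theorem will follow formally from the next one.

\begin{theorem}\label{thm:equivariant}
There is an equivalence $\sh_{\tL}(V)\simeq\IC(\Xf)$ of categories with an $M$-action. Here $m$ acts on the left by pushforward along $x\mapsto x+m$, and on the right by $-\otimes\Oc(m)$.
\end{theorem}

\section{Equivariant case: full faithfulness}\label{sec:ff}

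\subsection{Weights}
The stack $\Xf$ is covered by the charts
\[
j_\sigma\colon\Xf_\sigma=[\spec R_\sigma/T_L]\to\Xf,\qquad R_\sigma=k[\hat\sigma^\vee\cap L^\vee].
\]
A quasi-coherent sheaf on $\Xf_\sigma$ is an $L^\vee$-graded $R_\sigma$-module. Equivalently, it is a functor to vector spaces from $L^\vee$, preordered by $a\leq b$ if $b-a\in\hat\sigma^\vee$.

Preorder $M_\sigma$ in the same way using $\sigma^\vee$. Both $L^\vee$ and $M_\sigma$ surject, by restriction, onto the dual of the lattice $L\cap\R\hat\sigma$, and both preorders are pulled back from the same partial order there. Hence
\begin{equation}\label{eq:chart}
\{\text{quasi-coherent sheaves on }\Xf_\sigma\}\simeq\{\text{functors }(M_\sigma,\leq)\to\mathrm{Vect}_k\}.
\end{equation}
For a quasi-coherent complex $E$ on $\Xf$ and $m\in M_\sigma$, we write $E_{\sigma,m}$ for the value of $j_\sigma^*E$ at $m$. It is the part of degree $a$, for any $a\in L^\vee$ that agrees with $m$ on $\hat\sigma$. For such $a$ and $m$ we put
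\[
O_{\sigma,a}=O_{\sigma,m}=m-\interior\sigma^\vee=\{x\in V:x<a\text{ on }\hat\sigma\setminus0\},\qquad A_{\sigma,m}=m-\sigma^\vee.
\]

\subsection{The functors}
\begin{construction}
For an open set $U\subset V$, consider the complex of graded $R_\sigma$-modules
\[
\bigoplus_{a\in L^\vee}C_*(U\cap O_{\sigma,a};k),
\]
where the monomial $z^u$ acts through the inclusions $O_{\sigma,a}\subset O_{\sigma,a+u}$. Let $\hat\tau=\hat\sigma\cap u^\perp$ be a face, with $u\in\hat\sigma^\vee\cap L^\vee$. Then $R_\tau=R_\sigma[z^{-u}]$ and $O_{\tau,a}=\bigcup_{p\geq0}O_{\sigma,a+pu}$. Singular chains commute with increasing unions of open sets. So the inclusions $O_{\sigma,a}\subset O_{\tau,a}$ identify the complex for $\tau$ with the localization of the complex for $\sigma$. We obtain a complex $J_U$ of quasi-coherent sheaves on $\Xf$, strictly functorial in $U$.
\end{construction}

The cohomology of $J_U$ lies in degrees $[-n,0]$, so by (C2) we may regard $J_U$ as an object of $\IC(\Xf)^{\geq-n}$. The three conditions in (S1) hold in each weight, hence in $\QC(\Xf)$. They hold in $\IC(\Xf)$ too, because the colimits in question are bounded below. We therefore get a continuous functor $J$ and its right adjoint $K$:
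\begin{align*}
J&\colon\sh(V)\to\IC(\Xf), & J(k_U)&=J_U,\\
K&\colon\IC(\Xf)\to\sh(V), & (KE)(U)&=\rhom(J_U,E).
\end{align*}

For $U$ convex, $U\cap O_{\sigma,m}$ is contractible if $m\in U+\sigma^\vee$ and empty otherwise. The augmentation thus gives
\begin{equation}\label{eq:convex}
(J_U)_{\sigma,m}\simeq
\begin{cases}k&\text{if }m\in U+\sigma^\vee,\\0&\text{otherwise,}\end{cases}
\end{equation}
with identity maps between the nonzero weight spaces.

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item The functor $J$ is $M$-equivariant.
\item The functor $K$ is continuous.
\item The functor $JK$ takes $\IC(\Xf)^{\geq0}$ into $\IC(\Xf)^{\geq-n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Translation of chains gives isomorphisms of complexes $J_U\otimes\Oc(m)\cong J_{U+m}$. They are natural in $U$ and strictly compatible with addition in $M$. So the cosheaf is equivariant, and $J$ is equivariant by (S1).

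(2) Let $B$ be an open ball. Then $B+\sigma^\vee\subset m_0+\sigma^\vee$ for some $m_0\in M$. By \eqref{eq:convex}, $j_\sigma^*J_B$ is a submodule of a free $R_\sigma$-module of rank one. Hence $J_B$ is coherent, and so compact. The stalk $(KE)_x=\varinjlim_{B\ni x}\rhom(J_B,E)$ is therefore continuous in $E$.

(3) The functor $K$ is left t-exact because each $J_U$ lies in degrees $\leq0$. The object $J(k_{U\setminus U'})$ is the cone of $J_{U'}\to J_U$, so it lies in degrees $\geq-n-1$. By Lemma \ref{lem:devissage} and (C2), the same bound holds on all of $\sh(V)^{\geq0}$.
\end{proof}

\begin{remark}
When $\Xf$ is singular, the coherent sheaf $J_B$ need not be perfect. Part (2) is the reason for working with $\IC$ rather than $\QC$.
\end{remark}

\subsection{Injective sheaves}
For $m\in M_\sigma$, take the module on $\Xf_\sigma$ with value $k$ on $M_\sigma\cap A_{\sigma,m}$ and $0$ elsewhere, with identity maps between nonzero values. Let $I_{\sigma,m}$ be its direct image on $\Xf$. For a quasi-coherent sheaf $E$ we have
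\begin{equation}\label{eq:matlis}
\operatorname{Hom}(E,I_{\sigma,m})=(E_{\sigma,m})^*,
\end{equation}
so $I_{\sigma,m}$ is injective. Every non-invertible monomial of $R_\sigma$ acts locally nilpotently on the module, which therefore vanishes on the chart of each proper face of $\sigma$. It follows that
\begin{equation}\label{eq:injweights}
(I_{\sigma,m})_{\tau,m'}=
\begin{cases}k&\text{if }\sigma\subset\tau\text{ and }m'\in A_{\sigma,m},\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:enough}
Every quasi-coherent sheaf $E$ on $\Xf$ embeds in a direct sum of sheaves $I_{\tau,m}$.
\end{lemma}

\begin{proof}
The sheaf $E$ embeds in $\bigoplus_\sigma j_{\sigma*}j_\sigma^*E$. The functor $j_{\sigma*}$ is exact and preserves sums, and $j_{\sigma*}j_\sigma^*I_{\tau,m}=I_{\tau,m}$ for $\tau\subset\sigma$. So we may work with graded $R_\sigma$-modules.

Every nonzero graded module contains a shift of $R_\sigma/\mathfrak p$ for a graded prime $\mathfrak p$. This quotient is $k[\hat\sigma^\vee\cap\hat\tau^\perp\cap L^\vee]$ for a face $\tau$ of $\sigma$, so each of its shifts embeds in some $I_{\tau,m}$. Choose a maximal family of such submodules of $E$ whose sum $E'$ is direct. Then $E'$ meets every nonzero graded submodule of $E$, and $E'$ embeds in a sum $I$ of modules $I_{\tau,m}$. Since $R_\sigma$ is noetherian, $I$ is injective, and the embedding extends to $E\to I$. The kernel meets $E'$ trivially, so it is zero.
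\end{proof}

\begin{lemma}\label{lem:cones}
Let $I=I_{\sigma,m}$ and $A=A_{\sigma,m}$. Then $KI\simeq k_A$, this sheaf lies in $\sh_{\tL}(V)$, and the counit $JKI\to I$ is an isomorphism.
\end{lemma}

\begin{proof}
By \eqref{eq:matlis}, $(KI)(U)=C^*(U\cap O_{\sigma,m};k)$. So $KI$ is the derived direct image of the constant sheaf on the convex open set $O_{\sigma,m}$, which is $k_A$. For $x\in A$, let $\tau$ be the face $\sigma\cap(m-x)^\perp$. By (S3) the fiber of $\ssupp(k_A)$ over $x$ is $-\tau$, and $x\in m+\tau^\perp\subset M_\tau$. Hence $\ssupp(k_A)\subset\tL$.

Now let $\tau\in\Sigma$ and $m'\in M_\tau$ be arbitrary, and put $O=O_{\tau,m'}$. Since $Jk_A$ is the cone of $J_{V\setminus A}\to J_V$, it is bounded, and
\[
(Jk_A)_{\tau,m'}\simeq C_*(O,O\setminus A;k).
\]
If $\sigma\subset\tau$ and $m'\in A$, then $O\subset A$ and this complex is $k$. We claim that it is acyclic otherwise. By Poincar\'e--Alexander duality its homology is $H_c^{n-*}(O\cap A;k)$. A half-open interval has no compactly supported cohomology. So by proper base change it suffices to find a map out of $O\cap A$ whose nonempty fibers are half-open intervals.
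\begin{itemize}
\item Suppose $\sigma\subset\tau$ and $m'\notin A$. Project radially from $m'$. The set $A$ is closed and stable under $-\tau^\vee$, so each open ray of $O$ issuing from $m'$ meets $A$ in a closed half-line or not at all.
\item Suppose $\sigma\not\subset\tau$. Project along the vector $v$ of \eqref{eq:sep}, which is positive somewhere on $\sigma$. For each $x$, the set $\{t:x-tv\in A\}$ is empty or of the form $[t_0,\infty)$. The set $\{t:x-tv\in O\}$ is empty or of the form $(-\infty,t_1)$ with $t_1\leq\infty$.
\end{itemize}
This proves the claim. By \eqref{eq:injweights}, $Jk_A$ is a sheaf with the same weight spaces as $I$. In both sheaves, each nonzero weight space maps isomorphically to the one at $(\sigma,m)$, by restriction to $\Xf_\sigma$ and multiplication by a monomial. The counit is nonzero because $KI\neq0$. By \eqref{eq:matlis} it is nonzero in weight $(\sigma,m)$, so it is an isomorphism.
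\end{proof}

\begin{prop}\label{prop:ff}
The functor $K$ is fully faithful and takes values in $\sh_{\tL}(V)$.
\end{prop}

\begin{proof}
Let $Q(E)$ be the cone of the counit $JKE\to E$. We must show that $Q(E)=0$ and $KE\in\sh_{\tL}(V)$. Both properties are preserved by shifts and colimits, by Lemma \ref{lem:formal}(2) and (S2). So they hold for sums of the $I_{\sigma,m}$ by Lemma \ref{lem:cones}, and it is enough to prove them for a coherent sheaf $E$.

By Lemma \ref{lem:enough}, $E$ has a resolution $I^\bullet$ by such sums. Truncating it gives exact sequences
\[
0\to E\to I^0\to\dots\to I^{p-1}\to E^p\to0.
\]
Then $Q(E)\simeq Q(E^p)[-p]$ lies in degrees $\geq p-n-2$, by Lemma \ref{lem:formal}(3). As $p$ is arbitrary, $Q(E)=0$.

Moreover, $E$ is the inverse limit of the complexes $I^0\to\dots\to I^{p-1}$. Indeed, the fiber of the comparison map is $\varprojlim_pE^p[-p]$, which lies in degrees $\geq p$ for every $p$. The right adjoint $K$ preserves limits, so $KE\in\sh_{\tL}(V)$ by (S2).
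\end{proof}

\section{Equivariant case: essential surjectivity}\label{sec:es}

\subsection{Affine charts}
Fix $\sigma\in\Sigma$ and put $\gamma=\sigma^\vee$. Let $i\colon M_\sigma\to V_\gamma$ be the inclusion, where $M_\sigma$ has the subspace topology. Points of $M_\sigma$ take integer values on a finite set of generators of $\sigma$. Hence, for a small ball $B$ about $m\in M_\sigma$,
\[
M_\sigma\cap(B+\gamma)=M_\sigma\cap(m+\gamma).
\]
So the open subsets of $M_\sigma$ are exactly the upward closed ones, and a sheaf on $M_\sigma$ is a functor on $(M_\sigma,\leq)$. By \eqref{eq:chart}, sheaves on $M_\sigma$ are the same as quasi-coherent sheaves on $\Xf_\sigma$.

\begin{lemma}\label{lem:chart}
For such a sheaf $E$ we have $Kj_{\sigma*}E\simeq\phi^*Ri_*E$.
\end{lemma}

\begin{proof}
For a convex open set $U$, formula \eqref{eq:convex} says that $j_\sigma^*J_U\simeq k_{M_\sigma\cap(U+\gamma)}$. Therefore
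\[
(Kj_{\sigma*}E)(U)\simeq\rhom(j_\sigma^*J_U,E)\simeq R\Gamma(U+\gamma;Ri_*E).
\]
The last term maps to $(\phi^*Ri_*E)(U)$, naturally in $U$. Convex open sets form a basis closed under finite intersections, so these maps define a morphism in $\sh(V)$. Letting $U$ run through the balls about a point shows that it is an isomorphism on stalks.
\end{proof}

\subsection{Propagation}
\begin{lemma}\label{lem:propagation}
Let $\delta$ be the cone generated by $v_1,\dots,v_r\in V$, and let
\[
\xi\in\Theta=\{\eta\in N_\R:\langle v_j,\eta\rangle>0\text{ for all }j\}.
\]
Let $W\subset V$ be open, and let $D\subset W$ be a subset on which $\xi$ is bounded above. Suppose that $F\in\sh(V)$ satisfies $\ssupp(F)\cap(W\times(-\Theta))=\emptyset$.
\begin{enumerate}
\item If $\Omega'\subset\Omega$ are $\delta$-open and $\Omega\setminus\Omega'\subset D$, then $\rhom(k_{\Omega\setminus\Omega'},F)=0$.
\item If $\gamma\supset\delta$ is a closed convex cone and $G$ is a bounded below complex on $V_\gamma$ with zero stalks outside $D$, then $\rhom(\phi^*G,F)=0$.
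\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) follows from (1) by applying Lemma \ref{lem:devissage} to the cohomology sheaves of $G$.

For (1), we must show that $F(\Omega)\to F(\Omega')$ is an isomorphism. By exhausting $\Omega$, it suffices to do this with $\Omega'\cup(B+\delta)$ in place of $\Omega$, where $B$ is open with compact closure in $\Omega$. Put $S=\overline B+\delta\subset\Omega$. The sets $S\cap\{\xi\leq c\}$ are compact, because $\xi$ is positive on each $v_j$.

\emph{Step 1: defining functions.} Every $\delta$-open set has the form $\{f>0\}$ for a smooth $f\geq0$ that is nondecreasing along $\delta$. For the set $B(x,2\rho)+\delta$, convolve the indicator function of $B(x,\rho)+\delta$ with a bump function that is positive exactly on the ball $B(0,\rho)$. In general, sum countably many such functions with rapidly decreasing positive coefficients. Multiplying by $e^\xi$, we get smooth functions $g,g'\geq0$ with
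\[
\{g>0\}=B+\delta,\quad\{g'>0\}=\Omega',\quad
dg(v_j)\geq\langle v_j,\xi\rangle g,\quad dg'(v_j)\geq\langle v_j,\xi\rangle g'.
\]

\emph{Step 2: compactness.} Choose $c$ larger than all values of $\xi$ on $\overline B\cup D$. The slice $S\cap\{\xi=c\}$ is a compact subset of $\Omega'$, so $g'$ has a positive lower bound on it. The same bound holds on $S\cap\{\xi\geq c\}$, since each point of this set is a point of the slice plus a vector in $\delta$. Hence $S_\epsilon=S\cap\{g'\leq\epsilon\}$ is compact for small $\epsilon>0$. The intersection of the $S_\epsilon$ is $S\setminus\Omega'\subset W$, so $S_\epsilon\subset W$ for small $\epsilon$.

\emph{Step 3: deformation.} Fix such an $\epsilon$, and put
\[
h_t=\max(t,0)\,g+g',\qquad U_t=\{h_t>\epsilon\}.
\]
Then $U_t=\bigcup_{s<t}U_s$, and every $U_t\setminus U_s$ lies in $S_\epsilon$. Let $s\leq t$ and $x$ be as in (S4). We may assume $x\notin U_t$, since otherwise the required vanishing is trivial. Then $x\in W$ and $\epsilon\leq h_s(x)\leq h_t(x)\leq\epsilon$. By Step 1, $dh_t(v_j)\geq\langle v_j,\xi\rangle\epsilon>0$ at $x$. So $V\setminus U_t=\{\epsilon-h_t\geq0\}$ is defined by a function that vanishes at $x$ and whose differential there lies in $-\Theta$. Hence $(R\Gamma_{V\setminus U_t}F)_x=0$, and (S4) gives
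\[
F\bigl((B+\delta)\cup\{g'>\epsilon\}\bigr)\xrightarrow{\ \sim\ }F\bigl(\{g'>\epsilon\}\bigr).
\]
Passing to the limit as $\epsilon\to0$ proves (1).
\end{proof}

\subsection{Generation}
\begin{prop}\label{prop:generation}
If $F\in\sh_{\tL}(V)$ and $\rhom(KE,F)=0$ for all $E\in\IC(\Xf)$, then $F=0$.
\end{prop}

\begin{proof}
Choose $w_1,\dots,w_s\in V$ such that each $\tau^\vee$, for $\tau\in\Sigma$, is generated by some of them. Call a cone $\gamma'\subset V$ \emph{large} if it is generated by a subset of $\{\pm w_1,\dots,\pm w_s\}$ containing at least one member of each pair $\pm w_j$.

For a closed convex polyhedron $P$ and a vector $w$, convexity gives an exact sequence
\[
0\to k_{P+\R w}\to k_{P+\R_{\geq0}w}\oplus k_{P-\R_{\geq0}w}\to k_P\to0.
\]
Start from a compact convex polytope $C$ and apply this for $w_1,\dots,w_s$ in turn. We find that $k_C$ is a finite iterated extension of shifts of sheaves $k_Z$, where $Z=C-\gamma'$ with $\gamma'$ large. The sheaf $k_{\interior C}$ has a finite resolution by sums of constant sheaves on closed faces of $C$, and the sets $\interior C$ form a basis of $V$. So it suffices to show that $\rhom(k_Z,F)=0$ for each such $Z$.

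Fix $Z=C-\gamma'$, and choose $\xi$ in the relative interior of $(\gamma')^\vee$. Then $\xi$ is bounded above on $Z$. Moreover,
\begin{equation}\label{eq:large}
w=\pm w_j\ \text{ and }\ \langle w,\xi\rangle\geq0\quad\Longrightarrow\quad w\in\gamma'.
\end{equation}
Indeed, we may assume $-w\in\gamma'$. Then $w\leq0$ on $(\gamma')^\vee$, with equality at the relative interior point $\xi$. So $w$ vanishes on $(\gamma')^\vee$, and $w\in\gamma'$ by duality.

\emph{Case 1: $\xi$ lies in no cone of $\Sigma$.} For each $\tau\in\Sigma$, some generator $w_j$ of $\tau^\vee$ is negative on $\xi$. Put $v_\tau=-w_j$, which lies in $\gamma'$ by \eqref{eq:large}. Let $\delta$ and $\Theta$ be defined by the vectors $v_\tau$, as in Lemma \ref{lem:propagation}. Then $\Theta$ contains $\xi$ and meets no cone of $\Sigma$, and $V\setminus Z$ is $\delta$-open. Lemma \ref{lem:propagation}(1), with $W=\Omega=V$, $\Omega'=V\setminus Z$ and $D=Z$, gives $\rhom(k_Z,F)=0$.

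\emph{Case 2: $\xi$ lies in the relative interior of $\sigma\in\Sigma$.} By \eqref{eq:large}, the cone $\gamma=\sigma^\vee$ is contained in $\gamma'$, so $Z$ is closed in $V_\gamma$. With $i\colon M_\sigma\to V_\gamma$ as above, form the triangle on $V_\gamma$
\[
k_Z\to Ri_*i^*k_Z\to G.
\]
The first two terms vanish on the $\gamma$-open set $V\setminus Z$. The first arrow is an isomorphism at each point of $M_\sigma$, because $i$ is the inclusion of a subspace. So $G$ is bounded below and has zero stalks outside $D=Z\setminus M_\sigma$.

For each $\tau\in\Sigma$ that does not contain $\sigma$, choose $v_\tau\in\gamma$ as in \eqref{eq:sep}. Since $\xi$ is not in the proper face $\sigma\cap\tau$, we have $\langle v_\tau,\xi\rangle>0$. The set $\Theta$ defined by these vectors meets only cones $\tau$ that contain $\sigma$, and for those cones $M_\tau\subset M_\sigma$. Hence $\tL$ is disjoint from $W\times(-\Theta)$, where $W=V\setminus M_\sigma$. Lemma \ref{lem:propagation}(2) gives $\rhom(\phi^*G,F)=0$.

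By Lemma \ref{lem:chart}, $\phi^*Ri_*i^*k_Z$ is in the image of $K$, so $\rhom(\phi^*Ri_*i^*k_Z,F)=0$ by hypothesis. The triangle now gives $\rhom(k_Z,F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equivariant}]
Being continuous, $K$ has a right adjoint $K'$. Let $F\in\sh_{\tL}(V)$. By Proposition \ref{prop:ff}, the cone of $KK'F\to F$ lies in $\sh_{\tL}(V)$ and is right orthogonal to the image of $K$. It vanishes by Proposition \ref{prop:generation}. So $K$ is an equivalence onto $\sh_{\tL}(V)$. Its inverse is the restriction of $J$, which is $M$-equivariant by Lemma \ref{lem:formal}(1).
\end{proof}

\section{Descent}\label{sec:descent}

It remains to tensor with $\IC(Y)$ and take $M$-invariants.

\subsection{Torsors}
The next lemma is the form of de-equivariantization that we need; compare \cite[\S4]{She} and \cite[\S6]{BH}.

\begin{lemma}\label{lem:torsor}
Let $m\mapsto\Lc_m$ be a symmetric monoidal functor from $M$ to line bundles on a stack $\Bc$, and let $p\colon\mathcal P=\spec_\Bc\bigoplus_m\Lc_m\to\Bc$. Then $\IC(\mathcal P)\simeq\IC(\Bc)^M$, where $m$ acts by $-\otimes\Lc_m$.
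\end{lemma}

\begin{proof}
The forgetful functor $u\colon\IC(\Bc)^M\to\IC(\Bc)$ is continuous and conservative. Its left adjoint $q$ satisfies $uqE=\bigoplus_m\Lc_m\otimes E$.

The functor $p_*$ is also continuous and conservative. Indeed, conservativity can be checked smooth-locally on $\Bc$, where $\mathcal P=\Bc\times\spec k[M]$. There (C1) identifies $p_*$ with the forgetful functor from $k[M]$-modules in $\IC(\Bc)$.

The tautological trivializations of the $p^*\Lc_m$ are multiplicative in $m$. They make $p^*$, and hence $p_*$, equivariant for the trivial action on $\IC(\mathcal P)$. So $p_*$ lifts along $u$ to a functor $\IC(\mathcal P)\to\IC(\Bc)^M$. The induced map of monads $uq\to p_*p^*$ is the isomorphism $\bigoplus_m\Lc_m\otimes E\to p_*p^*E$ of (C3). By the Barr--Beck--Lurie theorem \cite[Corollary 4.7.3.16]{Lur}, the lift is an equivalence.
\end{proof}

\begin{lemma}\label{lem:fibration}
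Put $\Lc_m=\Oc(m)\boxtimes\Ec(-m)$ on $\Xf\times Y$. Then
\[
\Xc_{\hat\Sigma,\beta,\Ec}\simeq\spec_{\Xf\times Y}\bigoplus_{m\in M}\Lc_m.
\]
\end{lemma}

\begin{proof}
Let $P=\spec_Y\bigoplus_{a\in L^\vee}\Ec(-a)$, with $\Ec(-a)$ placed in weight $a$. This is a $T_L$-torsor over $Y$. The weight zero part of $R_\sigma\otimes\Oc_P$ is $\bigoplus_{a\in\hat\sigma^\vee\cap L^\vee}\Ec(a)$, so $X_{\hat\Sigma,\Ec}=(X_{\hat\Sigma}\times P)/T_L$. The group $G_\beta$ acts on this quotient through the first factor, or equivalently through the inverse action on the second. Therefore
\[
\Xc_{\hat\Sigma,\beta,\Ec}\simeq[(X_{\hat\Sigma}\times(P/G_\beta))/T_L],\qquad P/G_\beta=\spec_Y\bigoplus_{m\in M}\Ec(-m).
\]
Since $\Ec(-m)$ has weight $m$, this is the stated relative spectrum.
\end{proof}

\subsection{Proof of the main theorem}
Tensoring with $\IC(Y)$ preserves limits. So the tensor product of a sheaf of categories with the constant sheaf of stalk $\IC(Y)$ is computed on each open set, without sheafifying. The pullback of $\Phi(\Ec)$ to $V$ is constant. Hence the pullback of $\ush_\Lambda\otimes_k\Phi(\Ec)$ to the $M$-covering $\tL\to\Lambda$ has global sections $\sh_{\tL}(V)\otimes_k\IC(Y)$. An element $m\in M$ acts by translation on the first factor and by $-\otimes\Ec(-m)$ on the second. We conclude that
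\begin{align*}
\Gamma\bigl(\Lambda,\ush_\Lambda\otimes_k\Phi(\Ec)\bigr)
&\simeq\bigl(\sh_{\tL}(V)\otimes_k\IC(Y)\bigr)^M\\
&\simeq\bigl(\IC(\Xf)\otimes_k\IC(Y)\bigr)^M\\
&\simeq\IC(\Xf\times Y)^M\\
&\simeq\IC(\Xc_{\hat\Sigma,\beta,\Ec}).
\end{align*}
The first equivalence is descent along the covering, and the second is Theorem \ref{thm:equivariant}. The third is (C1), under which $m$ acts by tensoring with $\Oc(m)\boxtimes\Ec(-m)$. The last is given by Lemmas \ref{lem:torsor} and \ref{lem:fibration}. This proves Theorem \ref{thm:main}. \qed

\begin{thebibliography}{FLTZ11}

\bibitem[BH25]{BH} Q. Bai and Y. Hu, \emph{Toric mirror symmetry for homotopy theorists}, arXiv:2501.06649.

\bibitem[Bon06]{Bon} A. Bondal, \emph{Derived categories of toric varieties}, Oberwolfach Rep. \textbf{3} (2006), 284--286.

\bibitem[CLS11]{CLS} D. Cox, J. Little, and H. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

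\bibitem[DG13]{DG} V. Drinfeld and D. Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. \textbf{23} (2013), 149--294.

\bibitem[FLTZ11]{FLTZ} B. Fang, C.-C. M. Liu, D. Treumann, and E. Zaslow, \emph{A categorification of Morelli's theorem}, Invent. Math. \textbf{186} (2011), 79--114.

\bibitem[Gai13]{Gai} D. Gaitsgory, \emph{Ind-coherent sheaves}, Mosc. Math. J. \textbf{13} (2013), 399--528.

\bibitem[GV24]{GV} S. Guillermou and C. Viterbo, \emph{The singular support of sheaves is $\gamma$-coisotropic}, Geom. Funct. Anal. \textbf{34} (2024); arXiv:2203.12977.

\bibitem[HK19]{HK} A. Harder and L. Katzarkov, \emph{Perverse sheaves of categories and some applications}, Adv. Math. \textbf{352} (2019).

\bibitem[HS23]{HS} Y. Hu and P. Suh, \emph{Coherent-constructible correspondence for toric fibrations}, arXiv:2304.00832.

\bibitem[KS90]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

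\bibitem[Kuw20]{Kuw} T. Kuwagaki, \emph{The nonequivariant coherent-constructible correspondence for toric stacks}, Duke Math. J. \textbf{169} (2020), 2125--2197.

\bibitem[Lur17]{Lur} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[MS05]{MS} E. Miller and B. Sturmfels, \emph{Combinatorial commutative algebra}, Grad. Texts in Math. 227, Springer, 2005.

\bibitem[Per04]{Per} M. Perling, \emph{Graded rings and equivariant sheaves on toric varieties}, Math. Nachr. \textbf{263/264} (2004), 181--197.

\bibitem[RS18]{RS} M. Robalo and P. Schapira, \emph{A lemma for microlocal sheaf theory in the $\infty$-categorical setting}, Publ. Res. Inst. Math. Sci. \textbf{54} (2018); arXiv:1611.06789.

\bibitem[She22]{She} V. Shende, \emph{Toric mirror symmetry revisited}, C. R. Math. Acad. Sci. Paris \textbf{360} (2022); arXiv:2103.05386.

\bibitem[Tre10]{Tre} D. Treumann, \emph{Remarks on the nonequivariant coherent-constructible correspondence for toric varieties}, arXiv:1006.5756.

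\bibitem[Vai]{Vai} D. Vaintrob, \emph{Coherent-constructible correspondences and log-perfectoid mirror symmetry for the torus}, preprint.

\bibitem[Zho19]{Zho} P. Zhou, \emph{Twisted polytope sheaves and coherent-constructible correspondence for toric varieties}, Selecta Math. (N.S.) \textbf{25} (2019), no. 1.

\end{thebibliography}
\end{document}
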